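\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\numberwithin{equation}{section}

\begin{document}

\title[Zero-Velocity Lieb-Robinson Bounds]{A Short Proof of Dynamical Localization\\ for Disordered xy Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\medskip

Hamza, Sims and Stolz proved that a random xy chain obeys a zero-velocity Lieb-Robinson bound whenever its one-particle Hamiltonian is dynamically localized. We give a short proof in which one averaging argument replaces their recursion over Jordan-Wigner strings and their case-by-case treatment of observables. It covers arbitrary observables on two half-chains, uniformly in time, and lowers the numerical constant from $96$ to $4$. We also derive their theorem on ground state correlations from an exact integral formula.

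\section{Introduction}

The Jordan-Wigner transform turns the xy chain into a system of free fermions \cite{LSM}. One therefore expects Anderson localization of the fermions to stop the spreading of spin observables. The difficulty is that a spin at site $j$ involves all fermions to the left of $j$. Burrell and Osborne \cite{BO} argued for a logarithmic light cone. Hamza, Sims and Stolz \cite{HSS} then proved a bound which is uniform in time and in the length $n$ of the chain.

Their main theorem, \cite[Theorem~3.2]{HSS}, assumes that the one-particle propagator decays like $Ce^{-\eta|j-k|}$ in disorder average, uniformly in time. Its conclusion is
\begin{equation}\label{eq:HSS}
\E\Big(\sup_{t\in\R}\|[\tau_t(A),B]\|\Big)\le \frac{96\,C}{(1-e^{-\eta})^2}\,\|A\|\|B\|\,e^{-\eta(k-j)}
\end{equation}
for $A$ supported at the site $j$ and $B$ supported in $[k,n]$, $k>j$. The proof bounds, in turn, a fermion operator, the operator $\sigma^z$, strings of $\sigma^z$ by a recursion, the spin lowering operator, and the remaining elements of a basis of $2\times2$ matrices. The later accounts known to us, \cite{DLLY} and \cite[Section~4]{ANSS}, use the same recursion. For $A$ with a larger support $J$, two further arguments in \cite{HSS} give bounds with an extra factor of either $4^{|J|}$ or $|t|$.

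This note contains the following.

(i) In Section~\ref{sec:xy} we prove \eqref{eq:HSS} without expanding $A$ at all. The observables on $[1,j]$ are generated by $2j$ anticommuting unitaries, which evolve linearly. An operator that almost commutes with these generators is close to one that commutes with them exactly, and hence with every $A$ on $[1,j]$. This gives Theorem~\ref{thm:main}, with no factor depending on time or on the supports. Section~\ref{sec:xy} starts from the Pauli matrices, uses no outside result, and can be read first.

(ii) The other principal result of \cite{HSS}, Theorem~2.3 there, deduces decay of ground state correlations from a zero-velocity bound. In Section~\ref{sec:cor} we obtain it from an identity, which removes the Gaussian approximation and its error terms.

Section~\ref{sec:iso} combines the two for the isotropic chain in a random field. Averaging over unitaries is a standard tool, and our contribution in (i) is only the observation that it disposes of the Jordan-Wigner strings. Section~\ref{sec:rem} describes the related work.

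\section{Commutator Bounds and Ground State Correlations}\label{sec:cor}

\subsection{The setting}
Let $N\subset\Z^\nu$ be finite, with a finite-dimensional Hilbert space at each site. For $J\subset N$, let $\cA_J$ be the algebra of operators on the tensor product which act as the identity outside $J$. A self-adjoint $H\in\cA_N$ generates the dynamics $\tau_t(A)=e^{itH}Ae^{-itH}$. We will often use that $\|[\tau_t(A),B]\|=\|[A,\tau_{-t}(B)]\|$.

In this section $\min\sigma(H)=0$. We write $P_E$ for the eigenprojections of $H$, $\Delta$ for its smallest positive eigenvalue, and $\psi_0$ for a unit vector in its kernel. The ground state may be degenerate.

\subsection{Earlier results}
The clustering theorems of \cite{HK,NS} start from a Lieb-Robinson bound \cite{LR} and recover $\langle\psi_0,AB\psi_0\rangle$ as the positive frequency part of a commutator. They do so approximately, with a Gaussian filter, and so does \cite{HSS}. Filters which are exact outside the gap are familiar from quasi-adiabatic continuation \cite{Hastings,BMNS}; see \cite{WH} for a different route through complex analysis. At zero velocity the filter need not decay quickly in time, so an elementary exact one will do.

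\subsection{Correlation decay from an exact formula}

\begin{theorem}\label{thm:cor}
Let $A\in\cA_J$ and $B\in\cA_K$ with $J\cap K=\emptyset$, and let $P_0B\psi_0=P_0B^*\psi_0=0$. For every $0<\varepsilon\le\Delta$,
\begin{equation}\label{eq:exact}
\langle\psi_0,AB\psi_0\rangle=\frac1{2\pi i}\int_\R\langle\psi_0,[A,\tau_t(B)]\psi_0\rangle\,\frac{\sin\varepsilon t}{\varepsilon t^2}\,dt .
\end{equation}
If moreover the zero-velocity bound
\begin{equation}\label{eq:zero}
\|[\tau_t(A),B]\|\le C(J,K)\min\{|t|,1\}\,\|A\|\|B\|\,e^{-\eta d(J,K)}
\end{equation}
holds for all $t$, then, with $\ln_+=\max\{\ln,0\}$,
\begin{equation}\label{eq:cor}
|\langle\psi_0,AB\psi_0\rangle|\le\frac{C(J,K)}{\pi}\Big(2+\ln_+\frac1\Delta\Big)\|A\|\|B\|\,e^{-\eta d(J,K)} .
\end{equation}
\end{theorem}

\begin{proof}
Put $a_E=\langle\psi_0,AP_EB\psi_0\rangle$ and $b_E=\langle\psi_0,BP_EA\psi_0\rangle$. Then $a_0=b_0=0$, and $\sum a_E=\sum b_E=\langle\psi_0,AB\psi_0\rangle$ because $AB=BA$. The function
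\[
f(t)=\langle\psi_0,[A,\tau_t(B)]\psi_0\rangle=\sum_{E\ge\Delta}\big(a_Ee^{iEt}-b_Ee^{-iEt}\big)
\]
is smooth and bounded with $f(0)=0$, so the integral in \eqref{eq:exact} converges absolutely. Since the kernel is odd, that integral equals
\[
2i\sum_{E\ge\Delta}(a_E+b_E)\int_0^\infty\frac{\sin Et\,\sin\varepsilon t}{\varepsilon t^2}\,dt .
\]
Now $\int_0^\infty t^{-2}\sin Et\,\sin\varepsilon t\,dt=\frac\pi2\min\{E,\varepsilon\}=\frac\pi2\varepsilon$, which gives \eqref{eq:exact}. For $\varepsilon\le1$,
\begin{equation}\label{eq:log}
\int_0^\infty\min\{t,1\}\frac{|\sin\varepsilon t|}{\varepsilon t^2}\,dt
\le\int_0^1dt+\int_1^{1/\varepsilon}\frac{dt}{t}+\int_{1/\varepsilon}^\infty\frac{dt}{\varepsilon t^2}=2+\ln\frac1\varepsilon .
\end{equation}
The choice $\varepsilon=\min\{\Delta,1\}$ yields \eqref{eq:cor}.
\end{proof}

\begin{remark}
Write $x=\eta d(J,K)$, $c=C(J,K)/\pi$ and $\lambda=\sqrt{\pi x}/\Delta$. The prefactor in \cite[Theorem~2.3]{HSS} is $1+c(2+\ln\lambda)$. Its proof takes $\lambda>1$, and some such restriction is implicit in the statement, since the prefactor is negative for small $\lambda$.

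Theorem~\ref{thm:cor} implies that bound for all $\lambda\ge1$. If $\pi x\ge1$, then $\ln_+(1/\Delta)\le\ln\lambda$. If $\pi x<1$, then $\ln_+(1/\Delta)=\ln\lambda+s$ with $s=\frac12\ln\frac1{\pi x}\le\frac1{2\pi x}$, and \eqref{eq:cor} suffices unless $cs>1$. In that last case $1+2c>1+4\pi x\ge e^x$, so the trivial bound $\|A\|\|B\|$ suffices.
\end{remark}

\section{The Disordered xy Chain}\label{sec:xy}

For real coefficients $\mu_l,\gamma_l,\nu_l$, consider on $(\C^2)^{\otimes n}$ the Hamiltonian
\begin{equation}\label{eq:H}
H=\sum_{l=1}^{n-1}\mu_l\big[(1+\gamma_l)\sigma^x_l\sigma^x_{l+1}+(1-\gamma_l)\sigma^y_l\sigma^y_{l+1}\big]+\sum_{l=1}^n\nu_l\sigma^z_l .
\end{equation}
Its one-particle Hamiltonian is the real symmetric $2n\times2n$ matrix
\[
M=\begin{pmatrix}h&g\\-g&-h\end{pmatrix},\qquad
h_{l,l}=\nu_l,\quad h_{l,l+1}=h_{l+1,l}=-\mu_l,\quad g_{l+1,l}=-g_{l,l+1}=\mu_l\gamma_l ,
\]
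where all other entries of $h$ and $g$ vanish. We suppress the dependence on $n$.

\subsection{The equations of motion}\label{sec:eom}
We recall the classical reduction of \cite{LSM}. There is no need to diagonalize $H$. With $S_l=\sigma_1^z\cdots\sigma^z_{l-1}$, the Majorana operators
\[
x_l=S_l\sigma_l^x,\qquad y_l=S_l\sigma^y_l\qquad(1\le l\le n)
\]
are pairwise anticommuting self-adjoint unitaries, and $x_l,y_l\in\cA_{[1,l]}$. The Pauli relations give
\[
\sigma^z_l=-ix_ly_l,\qquad \sigma^x_l\sigma^x_{l+1}=ix_{l+1}y_l,\qquad\sigma^y_l\sigma^y_{l+1}=ix_ly_{l+1}.
\]
By the first relation, the algebra generated by $x_1,y_1,\dots,x_j,y_j$ contains $S_l$ for $l\le j$, and hence $\sigma_l^x$ and $\sigma^y_l$. Thus \emph{these $2j$ operators generate $\cA_{[1,j]}$}. The three relations together give
\begin{equation}\label{eq:Hmaj}
H=-i\sum_{l,m}(h-g)_{l,m}\,x_ly_m .
\end{equation}
Since $[x_ly_m,x_p]=-2\delta_{lp}y_m$ and $[x_ly_m,y_p]=2\delta_{mp}x_l$, we have, in vector notation,
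\[
i[H,x]=-2(h-g)y,\qquad i[H,y]=2(h+g)x .
\]
For $c_l=\frac12(x_l-iy_l)$ this reads $i[H,c]=-2i(hc+gc^*)$. Together with its adjoint, this is a linear system with matrix $-2iM$. Therefore
\begin{equation}\label{eq:lin}
\tau_t(c_l)=\sum_{m=1}^n\big(U_{l,m}\,c_m+U_{l,n+m}\,c_m^*\big),\qquad U=e^{-2itM}.
\end{equation}

\subsection{From one-particle localization to zero velocity}\label{sec:main}
For $1\le l,m\le n$ set
\[
u_{l,m}(t)=|(e^{-itM})_{l,m}|+|(e^{-itM})_{l,n+m}| .
\]
Now let the coefficients in \eqref{eq:H} be random. They need not be independent or bounded.

\begin{definition}\label{def:loc}
The matrices $M$ are dynamically localized if there are $C,\eta>0$ with
\begin{equation}\label{eq:loc}
\E\Big(\sup_{t\in\R}u_{l,m}(t)\Big)\le Ce^{-\eta|l-m|}\qquad\text{for all $n$ and all }1\le l,m\le n .
\end{equation}
\end{definition}

The hypothesis \cite[Definition~3.1]{HSS} takes the supremum of the two terms of $u_{l,m}$ separately, so it implies \eqref{eq:loc} with the same constants.

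\begin{theorem}\label{thm:main}
Let $1\le j<k\le n$, $A\in\cA_{[1,j]}$ and $B\in\cA_{[k,n]}$. For all values of the coefficients and all $t$,
\begin{equation}\label{eq:det}
\|[\tau_t(A),B]\|\le4\,\|A\|\|B\|\sum_{l\le j}\sum_{m\ge k}u_{l,m}(2t).
\end{equation}
Consequently, if \eqref{eq:loc} holds, then
\begin{equation}\label{eq:main}
\E\Big(\sup_{t\in\R}\|[\tau_t(A),B]\|\Big)\le\frac{4\,C}{(1-e^{-\eta})^2}\,\|A\|\|B\|\,e^{-\eta(k-j)} .
\end{equation}
\end{theorem}

This contains \eqref{eq:HSS}. The following lemma reduces the proof to the generators.

\begin{lemma}\label{lem:avg}
Let $w_1,\dots,w_r$ be pairwise anticommuting self-adjoint unitary matrices, and let $A$ belong to the algebra they generate. Then for every matrix $X$ of the same size,
\[
\|[A,X]\|\le\|A\|\sum_{a=1}^r\|[w_a,X]\| .
\]
\end{lemma}

\begin{proof}
The maps $\Pi_aY=\frac12(Y+w_aYw_a)$ are contractions, and $\Pi_aY$ commutes with $w_a$. The maps commute with each other, because the sign in $w_aw_b=-w_bw_a$ cancels under conjugation. Hence $X'=\Pi_1\cdots\Pi_rX$ commutes with every $w_a$, and so with $A$. This gives $\|[A,X]\|\le2\|A\|\|X-X'\|$. The claim now follows from
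\[
X-X'=\sum_{a=1}^r\Pi_1\cdots\Pi_{a-1}(X-\Pi_aX),\qquad X-\Pi_aX=\tfrac12w_a[w_a,X].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the lemma to $x_1,y_1,\dots,x_j,y_j$ and $X=\tau_{-t}(B)$:
\begin{equation}\label{eq:gen}
\|[\tau_t(A),B]\|\le\|A\|\sum_{l\le j}\big(\|[\tau_t(x_l),B]\|+\|[\tau_t(y_l),B]\|\big).
\end{equation}
Both $x_l$ and $y_l$ have the form $w=zc_l+\bar zc_l^*$, with $z=1$ and $z=i$ respectively. By \eqref{eq:lin},
\[
\tau_t(w)=\sum_{m=1}^n(z_mc_m+\bar z_mc_m^*),\qquad z_m=zU_{l,m}+\overline{zU_{l,n+m}} .
\]
The $m$-th term equals $(\operatorname{Re}z_m)x_m+(\operatorname{Im}z_m)y_m$. It is self-adjoint with square $|z_m|^2$, so its norm is $|z_m|\le u_{l,m}(2t)$. It lies in $\cA_{[1,m]}$, so it commutes with $B$ when $m<k$. Hence
\[
\|[\tau_t(w),B]\|\le2\|B\|\sum_{m\ge k}u_{l,m}(2t),
\]
and \eqref{eq:gen} gives \eqref{eq:det}. For \eqref{eq:main}, take the supremum over $t$ and the expectation, and use
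\[
\sum_{l\le j}\sum_{m\ge k}e^{-\eta(m-l)}\le\frac{e^{-\eta(k-j)}}{(1-e^{-\eta})^2}.\qedhere
\]
\end{proof}

\begin{remark}
The constant $4$ in \eqref{eq:det} is optimal. Take $n=2$ and $H=\sigma_1^x\sigma_2^x+\sigma_1^y\sigma_2^y$, which has spectrum $\{0,\pm2\}$ and anticommutes with $\sigma^z_1$ and $\sigma_2^z$. Then $[\tau_t(\sigma_1^z),\sigma_2^z]=2i\sin(2tH)\sigma_1^z\sigma_2^z$ has norm $2|\sin4t|$. The right side of \eqref{eq:det} is $4|\sin 2t|$, and the ratio tends to $1$ as $t\to0$.
\end{remark}

The small-time estimate \cite[Corollary~3.4]{HSS}, proved there by a many-body differential equation, also follows from \eqref{eq:det}.

\begin{corollary}\label{cor:small}
Assume \eqref{eq:loc}, and let the coefficients be uniformly bounded. There is a constant $C_1$ such that for all $t$ and all $n,j,k,A,B$ as in Theorem~\ref{thm:main},
\[
\E\,\|[\tau_t(A),B]\|\le C_1\min\{|t|,1\}\,\|A\|\|B\|\,e^{-\eta(k-j)} .
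\]
\end{corollary}

\begin{proof}
For $|t|\ge1$ use \eqref{eq:main}. Let $\kappa$ be a uniform bound for the absolute row sums of $M$. For $l<m$ we have $u_{l,m}(0)=0$, so integrating $\frac{d}{ds}e^{-isM}=-ie^{-isM}M$ gives
\[
u_{l,m}(2t)\le2\kappa|t|\sum_{|p-m|\le1}\sup_su_{l,p}(s).
\]
The expectation is at most $6\kappa e^\eta C|t|e^{-\eta(m-l)}$. Insert this in \eqref{eq:det} and sum as before.
\end{proof}

\section{The Isotropic Chain in a Random Field}\label{sec:iso}

Let $\gamma_l=0$ and $\mu_l=\mu\ne0$, and let the $\nu_l$ be i.i.d.\ with a bounded, compactly supported density. Then $g=0$, and $h$ is the Anderson model on $[1,n]$. As in \cite{HSS}, the application to this model rests on two known one-particle facts. There are constants $C,\eta,C_W>0$, independent of $n$, such that for all $l,m\in[1,n]$ and $\varepsilon>0$,
\begin{equation}\label{eq:anderson}
\E\Big(\sup_t|(e^{-ith})_{l,m}|\Big)\le Ce^{-\eta|l-m|},\qquad
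\PP\big(\operatorname{dist}(0,\sigma(h))<\varepsilon\big)\le C_Wn\varepsilon .
\end{equation}
For the first see \cite{KS,AW}. The second is the Wegner estimate \cite[Theorem~5.23]{Kirsch}.

\subsection{The zero-velocity bound}
The first inequality in \eqref{eq:anderson} is \eqref{eq:loc}. Thus \eqref{eq:main} and Corollary~\ref{cor:small} hold for this chain, which recovers \cite[Corollary~4.1]{HSS}.

\subsection{Ground state correlations}
Here \eqref{eq:Hmaj} becomes $H=2\sum h_{l,m}c_l^*c_m-\operatorname{tr}h$. Diagonalizing $h$, with eigenvalues $\lambda_1,\dots,\lambda_n$, shows that the eigenvalues of $H$ are the $2^n$ sums $\sum\pm\lambda_l$ \cite{LSM}. By the Wegner estimate, the ground state $\psi_0$ is almost surely non-degenerate, and the gap $\Delta=2\min|\lambda_l|$ satisfies $\PP(\Delta<\varepsilon)\le C_Wn\varepsilon$. Write $\langle A\rangle=\langle\psi_0,A\psi_0\rangle$.

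\begin{theorem}\label{thm:iso}
There is a constant $C_2$ such that for all $1\le j<k\le n$, $A\in\cA_{[1,j]}$ and $B\in\cA_{[k,n]}$, with $d=k-j$,
\[
\E\,|\langle AB\rangle-\langle A\rangle\langle B\rangle|\le C_2\,(1+\ln n+\eta d)\,\|A\|\|B\|\,e^{-\eta d}.
\]
\end{theorem}

\begin{proof}
Let $\|A\|=\|B\|=1$ and $\varepsilon=e^{-\eta d}/n$, and shift $H$ to have ground state energy zero. The correlation equals $\langle A(1-P_0)B\rangle$, so its modulus is at most $1$. On the event $\Delta\ge\varepsilon$, apply \eqref{eq:exact} to $B-\langle B\rangle$, which has the same commutators as $B$. Fubini's theorem, Corollary~\ref{cor:small} and \eqref{eq:log} give
\[
\E\,|\langle AB\rangle-\langle A\rangle\langle B\rangle|\le\frac{C_1}{\pi}\Big(2+\ln\frac1\varepsilon\Big)e^{-\eta d}+C_Wn\varepsilon.\qedhere
\]
\end{proof}

This implies \cite[Theorem~4.2]{HSS}, with $1+\ln n$ in place of the factor $n$ there.

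\section{Concluding Remarks}\label{sec:rem}

\subsection{Related uses of averaging}
Lemma~\ref{lem:avg} is a version of a known device. Bravyi, Hastings and Verstraete \cite{BHV} localized observables by averaging over unitaries. Fermionic conditional expectations are developed in \cite{NSY}, and averages of this kind for Majorana operators appear in \cite[Appendix~C]{Koma} and \cite[Appendix~B]{Carlen}. Closest to our use is the trick that improves the dependence on supports in Lieb-Robinson bounds for spins. It is explained by Teufel and Wessel \cite[Section~6]{TW}, who also discuss the obstacle that parity poses for fermions.

Averaging over single-spin unitaries would require a bound like \eqref{eq:HSS} as input. Averaging over the Majorana operators requires only \eqref{eq:lin}. Parity causes no trouble, because the strings point away from $B$: the operators $x_m$ and $y_m$ with $m<k$ commute with all of $\cA_{[k,n]}$. This last observation, and the resulting bound for a single fermion operator, are the first step of the proof in \cite{HSS}. Lemma~\ref{lem:avg} replaces the subsequent steps. We have not found it used for this purpose elsewhere.

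\subsection{Direct estimates of correlations}
Klein and Perez \cite{KP} and Sims and Warzel \cite{SW} estimate correlations in the random xy chain through Wick's rule, without commutator bounds. For single-site observables, \cite{SW} gives bounds that are independent of $n$ and also cover excited and thermal states. In that case their result is stronger than Theorem~\ref{thm:iso}, whose interest lies in its short proof and in allowing arbitrary observables on the two half-chains.

\end{document}
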